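# A quantum deformation of the $\mathcal N\ge 3$ superconformal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define by generators and relations a $q$-deformation $\mathcal S_{q,k}(\mathfrak g)$ of the $\mathcal N=3$, the small and large $\mathcal N=4$, the $\mathfrak{so}(\mathcal N)$ and the two exceptional superconformal algebras. These are all the families with $\mathcal N\ge3$ that have unitary members at non-collapsing levels. The deformed algebra is generated by a quantum affine algebra and an odd vertex operator, whose highest components obey one quadratic relation. We prove the Poincaré–Birkhoff–Witt theorem for the Verma modules in the Neveu–Schwarz and Ramond sectors and for the vacuum module. We also prove that the limit $q\to1$ is the ordinary superconformal algebra. The proofs are uniform and rest on the geometry of arcs on a quadric.

## 1. Introduction

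An extended superconformal algebra is generated by the energy-momentum tensor, $\mathcal N$ supercurrents of weight $3/2$, and the currents of an R-symmetry. The small $\mathcal N=4$ algebra governs the K3 sigma model, and the large one governs strings on $AdS_3\times S^3\times S^3\times S^1$. Algebras of this kind were listed in [FL], [Bo]. They are the minimal $W$-algebras $W^k(\mathfrak g)$ of certain Lie superalgebras $\mathfrak g$ [KW].

Quantum deformations of the Virasoro and principal $W$-algebras date from the 1990s [SKAO], [AKOS], [FF], [FR]. Awata, Harada, Kanno and Shiraishi [AHKS] deformed the $\mathcal N=2$ algebra by twisting the Wakimoto representation of $U_q(\widehat{\mathfrak{sl}}_2)$. The subregular and rectangular $W$-algebras of type A and some of their relatives have also been deformed [Ha], [Ne], [FJM2], [BBF]. Several of these are given only by free fields, and [BBF] notes that a full set of relations is unknown for the subregular algebras. The algebra of type $D(2,1;\alpha)$ in [FJM1] deforms a bosonic coset and has no supercurrents. To our knowledge, the literature contains no such deformation of a superconformal algebra with $\mathcal N\ge3$.

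In this paper we construct one for each algebra in the following table. Here $\mathfrak k$ is the R-symmetry and $\bar V$ is the $\mathfrak k$-module of supercurrents, so that $\mathcal N=\dim\bar V$.

| $\mathfrak g$ | $\mathfrak k$ | $\bar V$ | $h^\vee$ | algebra |
|---|---|---|---|---|
| $\mathfrak{spo}(2\vert \mathcal N)$, $\mathcal N=3$ or $\mathcal N\ge5$ | $\mathfrak{so}_{\mathcal N}$ | vector | $2-\mathcal N/2$ | $\mathcal N=3$, Bershadsky–Knizhnik |
| $\mathfrak{psl}(2\vert2)$ | $\mathfrak{sl}_2$ | two doublets | $0$ | small $\mathcal N=4$ |
| $D(2,1;a)$, $a\neq0,-1$ | $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ | $\mathbb C^2\otimes\mathbb C^2$ | $0$ | large $\mathcal N=4$ |
| $G(3)$ | $G_2$ | $\mathbb C^7$ | $-3/2$ | $\mathcal N=7$ |
| $F(4)$ | $\mathfrak{so}_7$ | spinor | $-2$ | $\mathcal N=8$ |

By [KMP], these are exactly the families with non-abelian $\mathfrak k$ that have unitary members at non-collapsing levels. The linear $\mathcal N=3$ and large $\mathcal N=4$ algebras are obtained from them by adding free fields.

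Put $\mathcal O=\mathbb C[[\hbar]]$ and $q^x=e^{x\hbar}$. A bar denotes reduction modulo $\hbar$. For a sector $\mathrm A=\mathrm{NS}$ or $\mathrm R$ we write $\mathbb Z^{\rm NS}=\mathbb Z+\frac12$, $\mathbb Z^{\rm R}=\mathbb Z$ and $\delta^{\rm A}(x)=\sum_{r\in\mathbb Z^{\rm A}}x^r$.

Let $(\,|\,)$ be the invariant form of $\mathfrak g$, normalized as in [KW]. Let $\mathfrak k_j$ be the simple ideals of $\mathfrak k$, with highest roots $\theta_j$, and let $2h_j$ be the eigenvalue on $\mathfrak k_j$ of its Casimir element for this form. We fix any $k\ne-h^\vee$. In $W^k(\mathfrak g)$ the ideal $\mathfrak k_j$ has level $k_j=k+\frac12(h^\vee-h_j)$ [AKMPP]. Hence
$$C:=q^{2k+h^\vee}=q^{2k_j+h_j}\qquad\text{for every }j.\tag{1.1}$$
The module $\bar V$ has a nondegenerate invariant symmetric form $\langle\,,\rangle$. We denote its highest weight by $\omega$.

### 1.1. The quantum current

Let $U$ be the tensor product of the untwisted quantum affine algebras of the $\mathfrak k_j$, without derivations. We use the $\mathcal O$-form generated by $e_i$, $f_i$, $K_i^{\pm1}$ and $(K_i-K_i^{-1})/(q_i-q_i^{-1})$, where $q_i=q^{(\alpha_i|\alpha_i)/2}$. The coproduct is
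$$\Delta e_i=e_i\otimes1+K_i\otimes e_i,\qquad \Delta f_i=f_i\otimes K_i^{-1}+1\otimes f_i .$$
Set $n_i=1$ if $i$ is an affine node and $n_i=0$ otherwise.

A *positive module* is a $U$-module without $\hbar$-torsion, graded by weights of $\mathfrak k$ and by an energy in $\frac12\mathbb Z_{\ge0}$, with the following properties. The element $e_i$ lowers and $f_i$ raises the energy by $n_i$. The element $K_i$ acts on the weight $\mu$ by $q^{(\alpha_i|\mu)}$, where $(\alpha_i|\mu)$ means $k_j-(\theta_j|\mu)$ at the affine node of $\mathfrak k_j$.

The evaluation module $\bar V$ at $t=1$ lifts to an $\mathcal O$-free $U$-module $V=W_1\otimes W_2$ of level zero.

- If $\mathfrak k$ is simple and $\bar V$ is irreducible, then $W_2=\mathcal O$. The module $W_1$ is an evaluation module for $\mathfrak{so}_3$ and a fundamental module otherwise [Ji], [Ok], [Ku].
- For $D(2,1;a)$, each $W_j$ is the doublet of $\mathfrak k_j$.
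- For $\mathfrak{psl}(2|2)$, $W_1$ is the doublet and $W_2=\mathcal O^2$ carries the trivial action.

Let $V^+$ be the subspace of weight $\omega$. Let $V_z$ be $V$ with $e_i$ and $f_i$ multiplied by $z^{n_i}$ and $z^{-n_i}$.

The dual of the $U_q(\widehat{\mathfrak k}_j)$-module $W_j$ is a spectral shift of $W_j$ [CP]. The square of this shift is $q^{-2h_j}$, as one reads off from the square of the antipode, and the shift is $1$ modulo $\hbar$. So there is an invariant pairing
$$\varepsilon_j:(W_j)_z\otimes(W_j)_{zq^{h_j}}\to\mathcal O.\tag{1.2}$$
Put $\varepsilon=\varepsilon_1\otimes\varepsilon_2$. Here $\varepsilon_2$ is multiplication if $W_2=\mathcal O$, and the skew form on $W_2$ for $\mathfrak{psl}(2|2)$. We scale $\varepsilon$ so that $\bar\varepsilon=\langle\,,\rangle$.

Let $\mathcal R=q^\Omega\Theta$ be the universal $R$-matrix with the factors containing derivations removed. Here $q^\Omega$ acts on the weight $\mu\otimes\mu'$ by $q^{(\mu|\mu')}$, and $\Theta\in U^-\widehat\otimes U^+$. By [KT], [Da], $\Theta$ is an ordered product of factors of two kinds:

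- For each positive real root $\gamma$ there is a $q$-exponential of $(q_\gamma-q_\gamma^{-1})f_\gamma\otimes e_\gamma$. This tensor equals $2\hbar(x_{-\gamma}\otimes x_\gamma+O(\hbar))$, where $x_{\pm\gamma}$ are dual root vectors.
- The imaginary root vectors contribute a factor which is $1$ modulo $\hbar$.

Let $P$ be the flip. For a positive module $M$ and $v\in V$, define series of maps $M\to M\otimes V$ by
$$L^+_v(z)m=P\mathcal R(v\otimes m),\qquad L^-_v(z)m=\mathcal R^{-1}(m\otimes v).$$
In $L^+$ the spectral parameter of $V$ is $z$. In $L^-$ it is $zq^{k_j}$ for the ideal $\mathfrak k_j$. The quantum current of Reshetikhin and Semenov-Tian-Shansky [RS] is then
$$\Lambda_{v,v'}(z)=(1\otimes\varepsilon)\,(L^-_v(z)\otimes1)\,L^+_{v'}(Cz)=\sum_{n\in\mathbb Z}\Lambda_{v,v';n}\,z^{-n}.$$
Each mode is a finite sum on each vector.

On $V^+\otimes V^+\subset V_z\otimes V_w$, the operator $\mathcal R$ is a scalar $q^{(\omega|\omega)}\chi(w/z)$, with $\chi(x)=\exp\sum_{n\ge1}\chi_nx^n$ and $\chi_n\in\hbar\mathcal O$. Define
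$$\varphi(x)=\exp\Bigl(-\sum_{n\ge1}\frac{\chi_n\,x^n}{1+C^n}\Bigr),\qquad\text{so that}\qquad\varphi(x)\varphi(Cx)\chi(x)=1.\tag{1.3}$$

### 1.2. Definition of the algebra $\mathcal S_{q,k}(\mathfrak g)$

**Definition 1.1.** The algebra $\mathcal S=\mathcal S_{q,k}(\mathfrak g)$ in the sector $\mathrm A$ is generated by $U$, at the levels $k_j$, and by the odd modes of
$$G^v(z)=\sum_{r\in\mathbb Z^{\rm A}}G^v_rz^{-r},$$
which depend linearly on $v\in V$. The relations are
$$K_iG^v_rK_i^{-1}=G^{K_iv}_r,\qquad e_iG^v_r-G^{K_iv}_re_i=G^{e_iv}_{r+n_i},\qquad[f_i,G^v_r]=G^{f_iv}_{r-n_i}K_i^{-1},\tag{1.4}$$
and, for $u,u'\in V^+$,
$$\begin{aligned}&\varphi(w/z)\,G^u(z)G^{u'}(w)+\varphi(z/w)\,G^{u'}(w)G^u(z)\\&\qquad=\frac{\delta^{\rm A}(Cz/w)\,\Lambda_{u,u'}(z)+\delta^{\rm A}(Cw/z)\,\Lambda_{u',u}(w)}{(q-q^{-1})^2}.\end{aligned}\tag{1.5}$$

As for other deformed $W$-algebras, the relations contain infinite sums, and we interpret them on modules. An *$\mathcal S$-module* is a $\mathbb Z/2$-graded positive module on which the relations hold and $G^v_r$ lowers the energy by $r$.

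**Definition 1.2.** The *Verma module* $M(\nu)$ is the universal $\mathcal S$-module generated by a vector $|\nu\rangle$ of energy $0$ and weight $\nu$ which is killed by all $e_i$. In the NS sector, the *vacuum module* $\mathrm{Vac}$ is the universal $\mathcal S$-module generated by such a vector $|0\rangle$ which is also killed by the $f_i$ with $n_i=0$ and by the $G^v_r$ with $r\ge-\frac12$.

Let $x_a$ and $x^a$ be dual weight bases of $\mathfrak k$, and choose homogeneous lifts $J_{a,m}\in U$ of $x_at^m$. Fix $r_0\in\mathbb Z^{\rm A}$ and weight vectors $v,v'$ with $\langle\bar v,\bar v'\rangle=1$, and set
$$T_m=G^v_{r_0}G^{v'}_{m-r_0}+G^{v'}_{m-r_0}G^v_{r_0}.$$
In an *ordered monomial* the $J$'s stand on the left. The $G$'s are labelled by a weight basis of $V$, and each of them occurs at most once.

**Theorem 1.3 (PBW theorem).**

1. In both sectors, $M(\nu)$ has the $\mathcal O$-basis $X\,y\,T_0^l|\nu\rangle$. Here $l\ge0$, $y$ runs over a weight basis of $U_q^-(\mathfrak k)$, and $X$ runs over the ordered monomials in $J_{a,-m}$, $T_{-m}$ $(m\ge1)$ and $G_{-r}$ $(r\ge0)$.
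2. The ordered monomials in $J_{a,-m}$ $(m\ge1)$, $T_{-m}$ $(m\ge2)$ and $G_{-r}$ $(r\ge\frac32)$, applied to $|0\rangle$, form an $\mathcal O$-basis of $\mathrm{Vac}$.
3. In the NS sector, let $h\in\mathcal O$ and $M(\nu,h)=M(\nu)/\mathcal S(T_0-h)|\nu\rangle$. The vectors in (1) with $l=0$ form a basis of $M(\nu,h)$. Thus, with $\zeta$ counting the energy and weights taken with multiplicity,
$$\operatorname{ch}M(\nu,h)=\frac{e^\nu}{\prod_{\alpha>0}(1-e^{-\alpha})}\prod_{m\ge1}\frac{\prod_{\gamma\in\operatorname{wt}V}(1+\zeta^{m-1/2}e^\gamma)}{(1-\zeta^m)\prod_{\alpha\in\operatorname{wt}\mathfrak k}(1-\zeta^me^\alpha)}.$$

**Theorem 1.4 (conformal limit).** The relations of $\mathcal S$ are regular at $q=1$. The smooth modules for the relations at $q=1$ are exactly the $W^k(\mathfrak g)$-modules in the NS sector, and the parity-twisted $W^k(\mathfrak g)$-modules in the R sector. Moreover $\overline{\mathrm{Vac}}\cong W^k(\mathfrak g)$, and the modules $\overline{M(\nu,h)}$ are exactly the Verma modules of $W^k(\mathfrak g)$.

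**Remark 1.5.** The parameter $q$ need not be formal. All structure constants can be chosen in a field generated over $\mathbb Q$ by finitely many powers $q^x$. Spanning and linear independence do not depend on the ground field. Take $a,k,\nu$ generic and embed this field in $\mathbb C$. Then Theorem 1.3 holds over $\mathbb C$ for algebraically independent values of the deformation parameters, of $C$ and of the highest weight eigenvalues.

### 1.3. Scope of the present article

Relation (1.5) was suggested by [AHKS]. The $G^+G^-$ relation there contains three delta functions. A linear factor removes the one carrying $T(z)$, and the remaining two have coefficients in the R-symmetry algebra. For $\mathcal N\ge3$ the highest components are isotropic, so $T$ does not occur in (1.5) at all. The $G$–$T$ and $T$–$T$ relations, which are cubic and quartic in [AHKS], need not be imposed.

Three facts make the construction work.

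- By (1.1), all simple ideals of $\mathfrak k$ require the same position of the delta function.
- By (1.3), the highest components satisfy a Jacobi identity.
- Every isotropic vector of $\bar V$ is conjugate to a highest weight vector. For this reason the highest components control all relations and all dependencies among them.

Several ideas come from earlier work. The module of quadratic relations is the one used for $q$-wedges in [KMPY]. The passage from a Jacobi identity to a PBW theorem follows the theory of Koszul algebras [BG], [PP], and we were guided by the analogy with coideal subalgebras [KY]. The dimension count for jets is a special case of [Mu]. The duality between arc spaces and cyclic modules of current algebras appears in [DF].

We do not compute Kac determinants or free field realizations. We also leave aside the non-unitary families $\mathfrak{sl}(2|m)$ and $\mathfrak{osp}(4|m)$.

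Section 2 studies the relations. Sections 3 and 4 prove Theorems 1.3 and 1.4. Section 5 makes the $\mathcal N=4$ cases explicit. Two lemmas about the undeformed situation are proved in Appendices A and B.

## 2. $\mathcal S_{q,k}(\mathfrak g)$ in terms of tensors

Let $\mathbf V=\bigoplus_{r\in\mathbb Z^{\rm A}}Vt^r$, with $U$ acting as on $V_t$. Define $\mathbf V^+$ in the same way from $V^+$. A subscript $\ge s$ restricts to exponents $r\ge s$. We regard elements of $\mathbf V^{\otimes n}$ as $V^{\otimes n}$-valued functions of $t_1,\dots,t_n$, and $S^n$ denotes symmetric tensors.

A *word* is a tensor $b=v_1t^{r_1}\otimes\dots\otimes v_nt^{r_n}$, and we put $G(b)=G^{v_1}_{r_1}\cdots G^{v_n}_{r_n}$. With $\varphi_{ij}=\varphi(t_j/t_i)$, set
$$\beta(vt^r\otimes v't^s)=\frac{C^s\,\Lambda_{v,v';r+s}}{(q-q^{-1})^2},\qquad\operatorname{rel}(p)=G(\varphi_{12}\,p)-\beta(p).$$

Relation (1.4) says that $G:\mathbf V\otimes M\to M$ is $U$-linear. We call a positive module with such a map *covariant*. Relation (1.5) says that $\operatorname{rel}(p)=0$ for $p\in S^2\mathbf V^+$. We put
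$$Z_n=U\cdot S^n\mathbf V^+\subset\mathbf V^{\otimes n}.$$
This module is stable under multiplication by symmetric Laurent polynomials, and $Z_3\subset(Z_2\otimes\mathbf V)\cap(\mathbf V\otimes Z_2)$.

Every $U$-linear map $\Phi$ on $\mathbf V^{\otimes n}\otimes M$ satisfies
$$\Phi(xp\otimes m)=\sum x_{(1)}\Phi\bigl(p\otimes S(x_{(2)})m\bigr),\tag{2.1}$$
where $S$ is the antipode. This carries identities from $S^n\mathbf V^+$ to $Z_n$.

### 2.1. The Jacobi identity

**Lemma 2.1.** The map $\beta:\mathbf V^{\otimes2}\otimes M\to M[\hbar^{-1}]$ is $U$-linear. On a covariant module we have, for $u,u',u''\in V^+$,
$$\varphi\Bigl(\frac wz\Bigr)\varphi\Bigl(\frac w{Cz}\Bigr)\Lambda_{u,u'}(z)G^{u''}(w)=\varphi\Bigl(\frac zw\Bigr)\varphi\Bigl(\frac{Cz}w\Bigr)G^{u''}(w)\Lambda_{u,u'}(z).\tag{2.2}$$

*Proof.* The full $R$-matrix is $q^{\sum_j(c_j\otimes d_j+d_j\otimes c_j)}\mathcal R$. The central element $c_j$ is $k_j$ on $M$ and $0$ on $V$. Removing the first factor therefore multiplies the spectral parameter in the target of $P\mathcal R$ by $q^{-k_j}$. It follows that $L^\pm(z)$ intertwines $V_z\otimes M$ with $M\otimes V_{zq^{\mp k_j}}$.

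In $\Lambda(z)$ the two copies of $V$ thus arrive with the parameters $zq^{k_j}$ and $Czq^{-k_j}$. Their ratio is $q^{h_j}$ by (1.1). By (1.2), $\Lambda(z)$ is an intertwiner from $V_z\otimes V_{Cz}\otimes M$ to $M$. Since $(q-q^{-1})^2\beta(p)$ is the constant term of $\Lambda(z)p(z,Cz)$, the map $\beta$ is $U$-linear.

The full $R$-matrix satisfies $(1\otimes\Delta)R=R_{13}R_{12}$ and $(\Delta\otimes1)R=R_{13}R_{23}$. Together with the $U$-linearity of $G$, this gives
$$L^+_{u'}(z)\,G^{u''}(w)=q^{(\omega|\omega)}\chi(w/z)\,G^{u''}(w)\,L^+_{u'}(z),$$
$$G^{u''}(w)\,L^-_u(z)=q^{(\omega|\omega)}\chi(z/w)\,L^-_u(z)\,G^{u''}(w).$$
Put
$$X=q^{(\omega|\omega)}(1\otimes\varepsilon)\,\bigl(L^-_u(z)G^{u''}(w)\otimes1\bigr)\,L^+_{u'}(Cz).$$
Its matrix elements are Laurent polynomials. We obtain $\Lambda(z)G(w)=\chi(w/Cz)X$ and $G(w)\Lambda(z)=\chi(z/w)X$. By (1.3), both sides of (2.2) equal $X$. ∎

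By (2.1), $\operatorname{rel}(Z_2)$ therefore vanishes on every $\mathcal S$-module.

**Proposition 2.2.** On every covariant module and for every $y\in Z_3$,
$$(\operatorname{rel}\otimes G)(\varphi_{13}\varphi_{23}\,y)=(G\otimes\operatorname{rel})(\varphi_{12}\varphi_{13}\,y).$$
Here the operators attached to the tensor factors are composed in the order written.

*Proof.* Both sides are finite on each vector, because energies are nonnegative. Both have the cubic part $G(\varphi_{12}\varphi_{13}\varphi_{23}y)$. Taking coefficients in (2.2) gives
$$(\beta\otimes G)(\varphi_{13}\varphi_{23}\,a\otimes b\otimes c)=(G\otimes\beta)(\varphi_{12}\varphi_{13}\,c\otimes a\otimes b)$$
for $a,b,c\in\mathbf V^+$. A symmetric tensor is cyclically invariant, so the claim holds on $S^3\mathbf V^+$. It extends to $Z_3$ by (2.1). ∎

### 2.2. $\hbar$-expansion of the relation

**Lemma 2.3.** For $p\in Z_2$, the operator $\beta(p)$ preserves every graded $U$-submodule of a positive module. Modulo $\hbar$, relation (1.5) becomes
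$$\{G^u_r,G^{u'}_s\}=\sum_{a,b}\langle u,x^ax^bu'\rangle\sum_{m\in\mathbb Z}J_{a,m}J_{b,r+s-m}\qquad(\mathfrak g\ne\mathfrak{psl}(2|2)),\tag{2.3}$$
$$\{G^u_r,G^{u'}_s\}=k\,(s-r)\sum_a\langle u,x^au'\rangle J_{a,r+s}\qquad(\mathfrak g=\mathfrak{psl}(2|2)).\tag{2.4}$$

*Proof.* Insert the product formula for $\Theta$ into $\Lambda_{u,u'}$. On a homogeneous vector, each mode becomes a finite sum. Each term is an element of $U$ times $\hbar^l$, where $l$ is the number of real root vectors it contains. Since $\varepsilon$ pairs opposite weights, the $\mathfrak k$-weights of these root vectors add up to $2\omega$.

Put $J(z)=\sum_{a,m}x^a\otimes J_{a,m}z^{-m}$. Let $J^\pm(z)$ be its parts belonging to the positive and the negative real roots.

Suppose that $\mathfrak g\ne\mathfrak{psl}(2|2)$. Then $V^+$ has rank one, and $2\omega$ is neither zero nor a root. Hence $l\ge2$. In a term with $l=2$, the two root vectors commute modulo $\hbar$, both on $M$ and on $V$. To leading order we may therefore ignore their ordering and replace $L^\pm$ by $\exp(\pm2\hbar J^\pm)$. The invariance of $\langle\,,\rangle$ gives
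$$\Lambda_{u,u'}(z)=2\hbar^2\langle u,J(z)^2u'\rangle+O(\hbar^3),$$
which yields (2.3).

For $\mathfrak{psl}(2|2)$ we have $l\ge1$, and in the same way $\Lambda_{u,u'}(z)=2\hbar\langle u,J(z)u'\rangle+O(\hbar^2)$. Moreover $\Lambda_{u',u}=-\Lambda_{u,u'}$ exactly, because $\varepsilon_2$ is skew. The modes of the right side of (1.5) are thus
$$(q-q^{-1})^{-2}(C^s-C^r)\,\Lambda_{u,u';r+s}.\tag{2.5}$$
Since $C=q^{2k}$, this yields (2.4).

In both cases the denominator cancels term by term. So $\beta(p)m\in Um$ for $p\in S^2\mathbf V^+$ and homogeneous $m$. Now apply (2.1). ∎

### 2.3. The module of quadratic relations

Define $\operatorname{tr}(vt^r\otimes v't^s)=\langle v,v'\rangle t^{r+s}$ on $\bar{\mathbf V}^{\otimes2}$, and put
$$\mathsf Z_n=\{y\in S^n\bar{\mathbf V}:\operatorname{tr}_{12}y=0\}\qquad(n\ge2).$$
The following lemma is proved in Appendix A.

**Lemma 2.4.** For every $s\in\mathbb Z^{\rm A}$ we have $\mathsf Z_n\cap\bar{\mathbf V}_{\ge s}^{\otimes n}=U(\mathfrak k[t])\cdot S^n\bar{\mathbf V}^+_{\ge s}$.

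In particular, every element of $\mathsf Z_n$ lifts to $Z_n$.

Let $U^\ge\subset U$ be the Hopf subalgebra obtained by omitting the generators $f_i$ with $n_i=1$. It preserves $\mathbf V_{\ge s}$, and modulo $\hbar$ it acts through $U(\mathfrak k[t])$. On $V_z\otimes V_{xz}$, put $\check R(x)=q^{-(\omega|\omega)}\chi(x)^{-1}P\mathcal R$.

**Proposition 2.5.** The module $Z_2$ consists of the tensors $p\in\mathbf V^{\otimes2}$ with
$$\check R(t_2/t_1)\,p(t_1,t_2)=p(t_2,t_1),\qquad(\varepsilon_1\otimes\mathrm{id})\,p(z,q^{h_1}z)=0.\tag{2.6}$$
Reduction identifies $Z_2/\hbar Z_2$ with $\mathsf Z_2$, and $Z_2\cap\mathbf V_{\ge s}^{\otimes2}=U^\ge\cdot S^2\mathbf V^+_{\ge s}$.

*Proof.* Let $Z'$ be the set of solutions of (2.6). It is the kernel of a $U$-linear map to a torsion-free module. Hence it is a $U$-submodule, and $\hbar p\in Z'$ implies $p\in Z'$. It contains $S^2\mathbf V^+$, and therefore $Z_2$. Since $\check R\equiv P$ modulo $\hbar$, its reduction lies in $\mathsf Z_2$.

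Consider the inclusion
$$U^\ge\cdot S^2\mathbf V^+_{\ge s}\subset Z'\cap\mathbf V_{\ge s}^{\otimes2}.$$
By Lemma 2.4, both sides have the image $\mathsf Z_2\cap\bar{\mathbf V}_{\ge s}^{\otimes2}$ modulo $\hbar$. The larger side is saturated and has finite rank in each total degree in $t$. Nakayama's lemma shows that the two sides coincide. Letting $s\to-\infty$ gives $Z'=Z_2$ and the remaining assertions. ∎

## 3. Verma modules and the PBW theorem

We treat the Verma case and the vacuum case together.

### 3.1. Dependencies among the undeformed relations

The *partial energies* of a word with exponents $r_1,\dots,r_n$ are $\eta_i=-(r_i+\dots+r_n)$. A word is *null* if some $\eta_i$ is negative. In the vacuum case we also call it null if $r_n\ge-\frac12$. The null words span a $U^\ge$-submodule of $\mathbf V^{\otimes n}$. Let $\Pi_n$ be the quotient, which is $\mathcal O$-free.

Put
$$D_n=\bigoplus_{i=1}^{n-1}\mathbf V^{\otimes(i-1)}\otimes Z_2\otimes\mathbf V^{\otimes(n-i-1)}.$$
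We write its elements as $a[p]b$, with the bracket marking the factor in $Z_2$. Define
$$\partial:D_n\to\Pi_n,\qquad\partial(a[p]b)=a\otimes\varphi_{12}p\otimes b.$$
The sum is finite modulo null words. By Proposition 2.5, $\bar D_n$ is the same direct sum formed with $\bar{\mathbf V}$ and $\mathsf Z_2$. The map $\bar\partial$ simply erases the bracket.

Let $\mathfrak n=\bar{\mathbf V}\oplus\mathbb C[t^{\pm1}]$ be the Lie superalgebra with odd part $\bar{\mathbf V}$, central even part, and bracket $[a,b]=\operatorname{tr}(a\otimes b)$. Grade $B=U(\mathfrak n)$ by giving degree $1$ to the odd part and degree $2$ to the even part. Put $\mathfrak n_{\ge s}=\bar{\mathbf V}_{\ge s}\oplus t^{2s}\mathbb C[t]$.

In the Verma case, let $\mathfrak m\subset\mathfrak n$ be the span of the elements with positive exponent. In the vacuum case, let $\mathfrak m=\mathfrak n_{\ge-1/2}$. Set $Y=B/B\mathfrak m=\bigoplus_nY_n$. The next lemma is proved in Appendix B.

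**Lemma 3.1.** The cokernel of $\bar\partial:\bar D_n\to\bar\Pi_n$ is $Y_n$. Its kernel is spanned by the following elements, where $a,b,c$ are words and $p,p'\in\mathsf Z_2$ are homogeneous.

- (i) $a[p]b\,p'c-a\,p\,b[p']c$.
- (ii) $a(y^{12}-y^{23})b$ with $y\in\mathsf Z_3$. Here $y^{12}$ and $y^{23}$ denote $y$ with its first and its last two factors marked.
- (iii) $a[p]b$ with $p$ in the places $i,i+1$, where $b$ is null or $\eta_l<0$ for some $l\le i$.
- (iv) In the vacuum case only, $a[p]$ with $p\in\bar{\mathbf V}_{\ge-1/2}^{\otimes2}$.

### 3.2. The free covariant module

Let $E$ be the Verma module of $U_q(\mathfrak k)$ of highest weight $\nu$, or the trivial module in the vacuum case. Regard it as a $U^\ge$-module of levels $k_j$ in energy $0$. Put
$$F_n=U\otimes_{U^\ge}(\Pi_n\otimes E),\qquad F=\bigoplus_{n\ge0}F_n .$$
By the triangular decomposition, $U$ is a free right $U^\ge$-module on the ordered monomials in the $J_{a,-m}$ with $m\ge1$. So induction is exact, and $F$ is a positive module.

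For every $U$-module $N$ and $U^\ge$-module $N'$ we have the tensor identity
$$N\otimes(U\otimes_{U^\ge}N')\cong U\otimes_{U^\ge}(N\otimes N').$$
Through it, the concatenation $\mathbf V\otimes\Pi_n\to\Pi_{n+1}$ induces a $U$-linear map $G:\mathbf V\otimes F_n\to F_{n+1}$. Thus $F$ is covariant, and $F_n=G(\mathbf V^{\otimes n})F_0$. It is the universal covariant module with the generating vector of Definition 1.2.

For $\xi=a[p]b\in D_n$ and $m\in F_0$, put
$$\xi\cdot m=G(a)\operatorname{rel}(p)\,G(b)\,m\in F_n\oplus F_{n-2}.$$
Let $I_n=\sum_{l\le n}D_l\cdot F_0$ and $I=\bigcup_nI_n$. Each $I_n$ is a graded $U$-submodule, and $I$ is the covariant submodule generated by the relations.

The top component $D_n\otimes F_0\to F_n$ is the map induced from $\partial\otimes1_E$. Consequently
$$F_{\le n}/(F_{\le n-1}+I_n)=U\otimes_{U^\ge}\bigl((\Pi_n/\partial D_n)\otimes E\bigr).\tag{3.1}$$

**Lemma 3.2.** The module $F_{\le n}/I_n$ is finitely generated over $\mathcal O$ in each energy and weight.

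*Proof.* Let $r\ge s+2$. The symmetrization of $vt^r\otimes v't^s-vt^{r-1}\otimes v't^{s+1}$ lies in $\mathsf Z_2\cap\bar{\mathbf V}_{\ge s}^{\otimes2}$. By Proposition 2.5 and Nakayama's lemma, the part of $Z_2\cap\mathbf V_{\ge s}^{\otimes2}$ of degree $r+s$ projects onto $Vt^r\otimes Vt^s$.

Consider a word with $r_i\ge r_{i+1}+2$. Modulo $\partial D_n$, it is therefore a combination of words in which $\eta_{i+1}$ is smaller and the other partial energies are unchanged. This rewriting terminates, since words with a negative partial energy vanish.

The remaining words satisfy $r_n\le0$ and $r_i\le r_{i+1}+1$. For a given energy there are only finitely many such sequences of exponents. The lemma follows from (3.1) by induction on $n$. ∎

### 3.3. Proof of Theorem 1.3

Call $\xi\in D_n$ *good* if $\xi\cdot E\subset I_{n-2}$. Looking at the top component shows that a good element lies in $\ker\partial$.

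**Lemma 3.3.** Every element of $\ker\bar\partial$ has a good lift.

*Proof.* We lift the generators in Lemma 3.1. In each case we truncate the series $\varphi_{ij}$ so far out that the omitted terms act by zero for reasons of energy. Recall that $\varphi\equiv1$ modulo $\hbar$.

(i) Take $\xi=a[p]b(\varphi_{12}p')c-a(\varphi_{12}p)b[p']c$. Since $G(\varphi_{12}p)=\operatorname{rel}(p)+\beta(p)$, we have
$$\xi\cdot m=G(a)\bigl(\operatorname{rel}(p)G(b)\beta(p')-\beta(p)G(b)\operatorname{rel}(p')\bigr)G(c)m .$$
By Lemma 2.3, the operators $\beta(p)$ and $\beta(p')$ preserve every $F_l$ and every $I_l$. So $\xi\cdot m\in I_{n-2}$.

(ii) Lift $y$ to $Z_3$ and take
$$\xi=a\bigl((\varphi_{13}\varphi_{23}y)^{12}-(\varphi_{12}\varphi_{13}y)^{23}\bigr)b .$$
This lies in $D_n$, because each multiplier is symmetric in the marked pair of variables. By Proposition 2.2, $\xi\cdot m=0$.

(iii) Take a homogeneous lift $\xi$ of the same shape. Then $\xi\cdot m=0$, because null words kill $E$ and $F$ has no vectors of negative energy.

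(iv) Lift $p$ to $U^\ge\cdot S^2\mathbf V^+_{\ge-1/2}$. Clearly $G(\varphi_{12}p)|0\rangle=0$. By (2.1) for $U^\ge$, it suffices to show that $\beta(p)|0\rangle=0$ when $p$ is the symmetrization of $ut^r\otimes u't^s$ with $u,u'\in V^+$ and $r,s\ge-\frac12$.

This vector of $F_0$ has weight $2\omega$ and energy at most $1$. The only weight of $F_0$ in energy $0$ is zero, and its nonzero weights in energy $1$ are the roots of $\mathfrak k$. This leaves only the case $\mathfrak g=\mathfrak{psl}(2|2)$ with $r=s=-\frac12$, where (2.5) vanishes. ∎

Suppose that $\partial\xi=\hbar\pi$. By Lemma 3.3, $\xi=\xi_0+\hbar\xi'$ with $\xi_0$ good. Since $\Pi_n$ is torsion-free, $\pi=\partial\xi'$. Hence $\Pi_n/\partial D_n$ is torsion-free.

If $\partial\xi=0$, then also $\partial\xi'=0$, and we can repeat this step. For $m\in E$ we get
$$\xi\cdot m\in\bigcap_{l\ge1}\bigl(I_{n-2}+\hbar^lF_{\le n-2}\bigr)=I_{n-2},$$
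where the equality follows from Lemma 3.2.

Induction is exact, so the kernel of $D_n\otimes F_0\to F_n$ is generated over $U$ by $\ker\partial\otimes E$. Therefore $I_n\cap F_{\le n-1}=I_{n-1}$ for all $n$, and hence $I\cap F_{\le n}=I_n$.

The successive quotients of the filtration of $F/I$ are thus the modules (3.1). They are free of finite rank in each energy and weight. In particular $F/I$ is torsion-free, so it equals $M(\nu)$ or $\mathrm{Vac}$.

By Lemma 3.1, the reduction of (3.1) is
$$U(t^{-1}\mathfrak k[t^{-1}])\otimes Y_n\otimes\bar E .$$
The element $T_m$ reduces to the central, $\mathfrak k[t]$-invariant element $t^m\in\mathfrak n$. By the PBW theorem for Lie superalgebras, the monomials in (1) and (2) reduce to a basis. Nakayama's lemma proves (1) and (2).

In the NS sector, (1) shows that no weight $\nu+\alpha_i$ occurs in energy zero. So $T_0|\nu\rangle$ is killed by all $e_i$, and $|\nu\rangle\mapsto T_0|\nu\rangle$ extends to an endomorphism $\tau$ of $M(\nu)$. It raises $l$ by one in the basis (1). Thus $M(\nu)$ is free over $\mathcal O[\tau]$ on the vectors with $l=0$. Since $M(\nu,h)=M(\nu)/(\tau-h)M(\nu)$, assertion (3) follows. ∎

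## 4. Conformal field theory limit of $\mathcal S_{q,k}(\mathfrak g)$

A *limit module* is a $\mathbb Z/2$-graded smooth $\widehat{\mathfrak k}$-module of levels $k_j$, with odd operators $G^v_r$ that kill any given vector for $r\gg0$. We require $[xt^m,G^v_r]=G^{xv}_{r+m}$ and the relation (2.3) or (2.4). By Lemma 2.3, these are the relations of $\mathcal S$ at $q=1$.

We use the following facts about $W=W^k(\mathfrak g)$ ([KW, Theorem 5.1]; [AKMPP, (1.1) and Table 4]).

- $W$ is freely generated by currents $J^x$ of levels $k_j$, odd fields $G^v$ of weight $3/2$ with $[J^x{}_\lambda G^v]=G^{xv}$, and the Virasoro field $L$.
- The field $L$ occurs in $[G^v{}_\lambda G^{v'}]$ with coefficient $-2(k+h^\vee)\langle v,v'\rangle$. All other terms involve only the currents.
- If $\langle u,u'\rangle=0$, then
$$[G^u{}_\lambda G^{u'}]=c\sum_{a,b}\langle x^au,x^bu'\rangle:\!J^{x_a}J^{x_b}\!:+\,2(k+1)\,\partial J^y+4\lambda\sum_j\frac{p(k)}{k_j}J^{y_j}.\tag{4.1}$$

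Here $c\ne0$, $y=\pm\sum_a\langle u,x^au'\rangle x_a$ has components $y_j\in\mathfrak k_j$, and $\partial$ is the translation operator. The quotient $p(k)/k_j$ is a polynomial in $k$, equal to $k$ for $\mathfrak{psl}(2|2)$. We have rewritten the quadratic term of [AKMPP] in the basis $x_a$.

*Proof of Theorem 1.4.* Let $u,u'\in\bar V^+$. If $\mathfrak g\ne\mathfrak{psl}(2|2)$, then $y=0$, because $2\omega$ is not a weight of $\mathfrak k$.

For $\mathfrak{psl}(2|2)$, the coefficient $\langle x^au,x^bu'\rangle$ is skew in $a,b$ and in $u,u'$. The quadratic term is then a multiple of $\partial J^y$. Skew-symmetry of the bracket forces (4.1) to be $2k(\partial+2\lambda)J^y$.

After a rescaling of $G$, formula (4.1) thus becomes (2.3) or (2.4). So every $W$-module, twisted or not, is a limit module.

Conversely, let $M$ be a limit module. Commuting its relation with the currents and using Lemma 2.4, we obtain
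$$G(p)m\in U(\widehat{\mathfrak k})m,\qquad G\bigl((t_1-t_2)^2p\bigr)=0\qquad(p\in\mathsf Z_2,\ m\in M).\tag{4.2}$$
Since $(t_1-t_2)^2S^2\bar{\mathbf V}\subset\mathsf Z_2$, we have $(z-w)^4\{G^v(z),G^{v'}(w)\}=0$. The currents and the fields $z^{-3/2}G^v(z)$ are therefore mutually local. By [Li] they generate a vertex superalgebra $\mathcal V$, and $M$ is a $\mathcal V$-module, twisted in the R sector. The commutator formula shows that the $JJ$, $JG$ and $G^uG^{u'}$ brackets of $\mathcal V$ agree with those of $W$.

Let $\mathcal V'\subset W\times\mathcal V$ be generated by the pairs of corresponding fields $J$ and $G$. It is itself a limit module in the NS sector. Filter it by the number of $G$-modes applied to the vacuum. By (4.2), the relations $\mathsf Z_2$ hold on the associated graded space. These are the defining relations of $B$ (Appendix B), and the vacuum is killed by $\mathfrak n_{\ge-1/2}$. Hence $\mathcal V'$ is spanned by the monomials of Theorem 1.3 (2).

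Since $k\ne-h^\vee$, the fields $J$ and $G$ generate $W$. So the projection $\mathcal V'\to W$ is onto. Since $W$ is freely generated, the number of these monomials of each conformal weight equals the dimension of that weight space of $W$. The projection is therefore an isomorphism. We obtain a homomorphism $W\to\mathcal V$, which makes $M$ a $W$-module, twisted in the R sector.

Finally, $\overline{\mathrm{Vac}}$ is generated by a vacuum-like vector, so it is a quotient of $W$. It has the character of $W$ by Theorem 1.3. Similarly, $\overline{M(\nu,h)}$ is a highest weight module with the character of a Verma module. On its highest weight vector, $T_0$ is an affine function of $L_0$ with nonzero slope. So every highest weight occurs. ∎

**Corollary 4.1.** Let $M$ be $M(\nu,h)$ or $\mathrm{Vac}$. If $\bar M$ is an irreducible $W^k(\mathfrak g)$-module, then $M[\hbar^{-1}]$ has no nonzero proper graded submodule.

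*Proof.* A nonzero graded submodule meets $M$ in a nonzero saturated submodule $M'$. Then $\bar M'$ is a nonzero submodule of $\bar M$, so $\bar M'=\bar M$. Nakayama's lemma gives $M'=M$. ∎

## 5. The $\mathcal N=4$ algebras

Let $\mathfrak g=D(2,1;a)$. Put $q_1=q^{-1/(1+a)}$ and $q_2=q^{-a/(1+a)}$. Then $U=U_{q_1}(\widehat{\mathfrak{sl}}_2)\otimes U_{q_2}(\widehat{\mathfrak{sl}}_2)$. In terms of the levels $\ell_1,\ell_2$ in the usual normalization, (1.1) reads
$$C=q_1^{2\ell_1+2}=q_2^{2\ell_2+2}.$$
The algebra has three independent parameters $q_1,q_2,C$.

The doublet of $U_q(\widehat{\mathfrak{sl}}_2)$ has $\chi_n=\frac1n\frac{q^{2n}-1}{q^{2n}+1}$; see [JM]. Hence
$$\varphi(x)=\exp\sum_{n\ge1}\frac{2\,(1-q_1^{2n}q_2^{2n})}{(1+q_1^{2n})(1+q_2^{2n})(1+C^n)}\,\frac{x^n}n .$$

Let $R_q(x)$ be the six-vertex matrix
$$\begin{aligned}v_\pm\otimes v_\pm&\mapsto(1-q^{-2}x)\,v_\pm\otimes v_\pm,\\v_+\otimes v_-&\mapsto(1-q^{-2})\,v_+\otimes v_-+q^{-1}(1-x)\,v_-\otimes v_+,\\v_-\otimes v_+&\mapsto q^{-1}(1-x)\,v_+\otimes v_-+x(1-q^{-2})\,v_-\otimes v_+ .\end{aligned}$$
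Put $R(x)=R_{q_1}(x)\otimes R_{q_2}(x)$ and $d(x)=(1-q_1^{-2}x)(1-q_2^{-2}x)$. Define an operator-valued linear form on $V\otimes V$ by
$$\mathcal E(z,w)(v\otimes v')=\varphi(w/z)\,G^v(z)G^{v'}(w)-\frac{\delta^{\rm A}(Cz/w)}{(q-q^{-1})^2}\,\Lambda_{v,v'}(z).$$

**Proposition 5.1.** The four supercurrents of the deformed large $\mathcal N=4$ algebra satisfy
$$d(w/z)\,\mathcal E(z,w)+\mathcal E(w,z)\,R(w/z)=0 .$$

*Proof.* The matrix $R(x)/d(x)$ is the unique intertwiner fixing the highest vector. So it equals $\check R(x)$, and $\check R(x)\check R(x^{-1})=1$. For $y\in\mathbf V^{\otimes2}$, put
$$p(t_1,t_2)=d(t_2/t_1)\,y(t_1,t_2)+R(t_1/t_2)\,y(t_2,t_1).$$
This satisfies the first condition in (2.6). It satisfies the second because $d(q_1^2)=0$, and because the image of $R_{q_1}(q_1^{-2})$ is the triplet, which $\varepsilon_1$ kills. Hence $p\in Z_2$. The assertion is the generating function of the identities $\operatorname{rel}(p)=0$. ∎

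For the small $\mathcal N=4$ algebra, we have $U=U_{q_1}(\widehat{\mathfrak{sl}}_2)$ with $q_1=q^{-1}$, and
$$\varphi(x)=\exp\sum_{n\ge1}\frac{1-q_1^{2n}}{(1+q_1^{2n})(1+C^n)}\,\frac{x^n}n .$$
The group $SL(W_2)$ preserves (1.4) and (1.5). So the outer $SL_2$ symmetry survives the deformation.

## Appendix A. Arcs on the quadric and the proof of Lemma 2.4

We shift exponents so that $s=0$. Write $x(t)=\sum_{i\ge0}x_it^i$ with $x_i\in\bar V$, and $\langle x(t),x(t)\rangle=\sum_iQ_it^i$. Let $X_m\subset\bar V^{m+1}$ be the scheme $Q_0=\dots=Q_m=0$, and let $X_m^\circ$ be its open part $x_0\ne0$.

**Lemma A.1.** The scheme $X_m$ is a reduced complete intersection, and $X_m^\circ$ is dense in it. In particular, $Q_0,Q_1,\dots$ is a regular sequence.

*Proof.* The Jacobian matrix is block triangular, and its diagonal blocks are nonzero multiples of $\langle x_0,\cdot\rangle$. So $X_m^\circ$ is smooth of dimension $(m+1)(\mathcal N-1)$.

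The complement of $X_m^\circ$ is a point for $m=0$. For $m\ge1$ it is $X_{m-2}\times\bar V$, where $X_{-1}$ is a point. By induction, its dimension is
$$(m-1)(\mathcal N-1)+\mathcal N<(m+1)(\mathcal N-1),$$
since $\mathcal N\ge3$. Every component of $X_m$ has dimension at least $(m+1)(\mathcal N-1)$, and therefore meets $X_m^\circ$. Thus $X_m$ is a generically smooth complete intersection, and hence reduced. ∎

Let $K$ be the simply connected group of $\mathfrak k$. The set $X_0^\circ$ of nonzero isotropic vectors is a single orbit of $K\times GL(\bar V^+)$:

- If $\bar V$ is irreducible, the highest weight orbit in $\mathbb P(\bar V)$ is closed. It has dimension $\mathcal N-2$ in every case of the table, so it fills the irreducible quadric.
- For $\mathfrak{psl}(2|2)$, the isotropic vectors are the tensors of rank one, and $GL(\bar V^+)=GL(\bar W_2)$.

The action map $K\times(\bar V^+\setminus0)\to X_0^\circ$ is thus an equivariant map of homogeneous spaces. It is smooth and surjective, and hence surjective on $m$-jets.

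*Proof of Lemma 2.4.* The graded dual of $S^n(\bar V[t])$ is the space of polynomials of degree $n$ in the $x_i$. The annihilator of the left side of the lemma is the degree $n$ part of the ideal $(Q_0,Q_1,\dots)$. The left side contains the right side, because $\bar V^+$ is isotropic and $\operatorname{tr}$ is invariant.

Let $\Phi(x_0,\dots,x_m)$ be a polynomial that annihilates the right side. Then $\Phi$ vanishes on the $K(\mathbb C[t]/t^{m+1})$-orbit of every $m$-jet in $\bar V^+$. These orbits cover $X_m^\circ$. By Lemma A.1, $\Phi\in(Q_0,\dots,Q_m)$. So the two sides have the same annihilator. Their graded pieces are finite-dimensional, and they therefore coincide. ∎

## Appendix B. Proof of Lemma 3.1

The graded Chevalley–Eilenberg cochain complex of $\mathfrak n_{\ge s}$ is the Koszul complex of the sequence $Q_0,Q_1,\dots$. By Lemma A.1, $H_i(\mathfrak n_{\ge s})$ is concentrated in degree $i$. Passing to the direct limit over $s$, the same holds for $\operatorname{Tor}^B_i(\mathbb C,\mathbb C)=H_i(\mathfrak n)$.

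Thus $B$ is a Koszul algebra generated by $\bar{\mathbf V}$. By the PBW theorem, its space of quadratic relations is $\mathsf Z_2$. We also have $(\mathsf Z_2\otimes\bar{\mathbf V})\cap(\bar{\mathbf V}\otimes\mathsf Z_2)=\mathsf Z_3$. The minimal free resolution of the right module $\mathbb C$ therefore ends with
$$\mathsf Z_3\otimes B\to\mathsf Z_2\otimes B\to\bar{\mathbf V}\otimes B\to B\to\mathbb C\to0.\tag{B.1}$$

**The cokernel.** By the PBW theorem, $Y$ has no vectors of negative energy. So all null words vanish in $Y$. Conversely, $\mathfrak m$ is spanned by combinations of null words, and the null words span a left ideal. Hence $\operatorname{coker}\bar\partial=Y_n$.

**The kernel.** Tensoring (B.1) with $Y$ gives the complex
$$\mathsf Z_3\otimes Y_{n-3}\to\mathsf Z_2\otimes Y_{n-2}\to\bar{\mathbf V}\otimes Y_{n-1}.\tag{B.2}$$
Its homology is the degree $n$ part of $\operatorname{Tor}_2^B(\mathbb C,Y)$, which equals $H_2(\mathfrak m)$ by Shapiro's lemma. In the Verma case this homology lies in negative energy. In the vacuum case it lies in degree $n=2$, where it equals $\mathsf Z_2\cap\bar{\mathbf V}_{\ge-1/2}^{\otimes2}$.

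The elements (i)–(iv) clearly lie in $\ker\bar\partial$. We prove that they span it by induction on $n$, the cases $n\le1$ being empty. Let $\xi\in\ker\bar\partial$ be homogeneous in energy. If its energy is negative, it is a sum of elements (iii).

In nonnegative energy we have $\bar\Pi_n=\bar{\mathbf V}\otimes\bar\Pi_{n-1}$. Write $\xi=\xi_1+\xi'$, with
$$\xi_1\in\mathsf Z_2\otimes\bar{\mathbf V}^{\otimes(n-2)},\qquad\xi'\in\bar{\mathbf V}\otimes\bar D_{n-1}.$$
The element $\xi'$ maps to zero in $\bar{\mathbf V}\otimes Y_{n-1}$, and hence so does $\xi_1$.

By (B.2), we can subtract elements (ii) and (iv) so that $\xi_1$ vanishes in $\mathsf Z_2\otimes Y_{n-2}$. By the description of $Y_{n-2}$ as a cokernel, we can then subtract elements (i) and (iii) so that $\xi_1=0$. What remains lies in $\bar{\mathbf V}\otimes\ker(\bar D_{n-1}\to\bar\Pi_{n-1})$. Adding a letter on the left preserves each of the types (i)–(iv), so the induction hypothesis finishes the proof. ∎

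## References

- [AHKS] H. Awata, K. Harada, H. Kanno, J. Shiraishi, *A quantum deformation of the $\mathcal N=2$ superconformal algebra*, Commun. Math. Phys. 406 (2025), 150.
- [AKMPP] D. Adamović, V. Kac, P. Möseneder Frajria, P. Papi, O. Perše, *Conformal embeddings of affine vertex algebras in minimal W-algebras I*, arXiv:1602.04687.
- [AKOS] H. Awata, H. Kubo, S. Odake, J. Shiraishi, *Quantum $W_N$ algebras and Macdonald polynomials*, Commun. Math. Phys. 179 (1996).
- [BBF] M. Bershtein, J.-E. Bourgine, E. Fursman, *Deformed W-algebras and chiralized cluster seeds*, arXiv:2606.30032.
- [BG] A. Braverman, D. Gaitsgory, *Poincaré–Birkhoff–Witt theorem for quadratic algebras of Koszul type*, J. Algebra 181 (1996).
- [Bo] P. Bowcock, *Exceptional superconformal algebras*, arXiv:hep-th/9202061.
- [CP] V. Chari, A. Pressley, *Minimal affinizations of representations of quantum groups: the simply laced case*, J. Algebra 184 (1996); *A Guide to Quantum Groups*, Cambridge, 1994.
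- [Da] I. Damiani, *La R-matrice pour les algèbres quantiques de type affine non tordu*, Ann. Sci. École Norm. Sup. 31 (1998).
- [DF] I. Dumanski, E. Feigin, *Reduced arc schemes for Veronese embeddings and global Demazure modules*, arXiv:1912.07988.
- [FF] B. Feigin, E. Frenkel, *Quantum W-algebras and elliptic algebras*, Commun. Math. Phys. 178 (1996).
- [FJM1] B. Feigin, M. Jimbo, E. Mukhin, *Combinatorics of vertex operators and deformed W-algebra of type $D(2,1;\alpha)$*, arXiv:2103.15247.
- [FJM2] B. Feigin, M. Jimbo, E. Mukhin, *Extensions of deformed W-algebras via qq-characters*, arXiv:2212.01649.
- [FL] E. Fradkin, V. Linetsky, *Results of the classification of superconformal algebras in two dimensions*, Phys. Lett. B 282 (1992).
- [FR] E. Frenkel, N. Reshetikhin, *Deformations of W-algebras associated to simple Lie algebras*, arXiv:q-alg/9708006.
- [Ha] K. Harada, *Quantum deformation of Feigin–Semikhatov's W-algebras and 5d AGT correspondence with a simple surface operator*, arXiv:2005.14174.
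- [Ji] M. Jimbo, *Quantum R matrix for the generalized Toda system*, Commun. Math. Phys. 102 (1986).
- [JM] M. Jimbo, T. Miwa, *Algebraic Analysis of Solvable Lattice Models*, AMS, 1995.
- [KMP] V. Kac, P. Möseneder Frajria, P. Papi, *Unitarity of minimal W-algebras and their representations I*, arXiv:2208.02101.
- [KMPY] M. Kashiwara, T. Miwa, J.-U. Petersen, C. M. Yung, *Perfect crystals and q-deformed Fock spaces*, Selecta Math. 2 (1996).
- [KT] S. Khoroshkin, V. Tolstoy, *The universal R-matrix for quantum untwisted affine Lie algebras*, Funct. Anal. Appl. 26 (1992).
- [Ku] A. Kuniba, *Quantum R matrix for $G_2$ and a solvable 175-vertex model*, J. Phys. A 23 (1990).
- [KW] V. Kac, M. Wakimoto, *Quantum reduction and representation theory of superconformal algebras*, Adv. Math. 185 (2004); corrigendum, 193 (2005).
- [KY] S. Kolb, M. Yakimov, *Symmetric pairs for Nichols algebras of diagonal type via star products*, Adv. Math. 365 (2020).
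- [Li] H. Li, *Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules*, Contemp. Math. 193 (1996).
- [Mu] M. Mustață, *Jet schemes of locally complete intersection canonical singularities*, Invent. Math. 145 (2001).
- [Ne] A. Neguț, *Deformed W-algebras in type A for rectangular nilpotent*, Commun. Math. Phys. 389 (2022).
- [Ok] M. Okado, *Quantum R matrices related to the spin representations of $B_n$ and $D_n$*, Commun. Math. Phys. 134 (1990).
- [PP] A. Polishchuk, L. Positselski, *Quadratic Algebras*, AMS, 2005.
- [RS] N. Reshetikhin, M. Semenov-Tian-Shansky, *Central extensions of quantum current groups*, Lett. Math. Phys. 19 (1990).
- [SKAO] J. Shiraishi, H. Kubo, H. Awata, S. Odake, *A quantum deformation of the Virasoro algebra and the Macdonald symmetric functions*, Lett. Math. Phys. 38 (1996).
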